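\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{setting}[thm]{Setting}
\numberwithin{equation}{thm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\Refl}{\operatorname{Ref}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\pa}{\operatorname{par}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmr}{\mathrm{r}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
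\newcommand{\fka}{\mathfrak a}
\newcommand{\fkb}{\mathfrak b}
\newcommand{\fkc}{\mathfrak c}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}

\title[Tame and wild categories of reflexive modules]{Tame and wild categories of reflexive modules over curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 13C14, 13H10, 16G60, 14H20.}
\thanks{{\em Key words and phrases.} reflexive module, representation type, endomorphism algebra of an ideal, numerical semigroup ring}

\begin{document}

\begin{abstract}
We study the representation type of the category of reflexive modules over a reduced curve singularity in characteristic zero. The main theorem asserts that, for an irreducible singularity, this category is wild as soon as the multiplicity exceeds the Cohen-Macaulay type by at least three. The bound is sharp: below it the finite, tame, and wild types all occur among numerical semigroup rings. In particular, an irreducible singularity can have a tame category of reflexive modules of infinite type, which never happens for maximal Cohen-Macaulay modules. For cones over finite sets of points we determine the representation type completely.
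\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to measure how large the category of reflexive modules over a one-dimensional local ring becomes once it is no longer of finite type.

Throughout, $k$ is an algebraically closed field of characteristic zero. A {\it curve singularity} is a reduced complete Noetherian local $k$-algebra $(R,\m)$ of dimension one with residue field $k$. It is {\it irreducible} if it is a domain. We write $\rme(R)$ for the multiplicity and $\rmr(R)$ for the Cohen-Macaulay type. Let $\CM(R)$ be the category of maximal Cohen-Macaulay modules, and let $\Refl(R)=\Omega\CM(R)$ be its full subcategory of reflexive modules. Such a category is called
\begin{itemize}
\item {\it of finite type}, if it has finitely many indecomposable objects up to isomorphism,
\item {\it tame}, if its indecomposable objects depend on at most one parameter, and
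\item {\it wild}, if they form algebraic families of arbitrarily large dimension.
\end{itemize}
Thus wildness is meant in the geometric sense; Section \ref{sec2} gives the precise definitions.

For $\CM(R)$ the type is known by the theorems of G.-M. Greuel and H. Kn\"orrer \cite{GK} and of Y. Drozd and G.-M. Greuel \cite{DG}. This settles the type of $\Refl(R)$ when $R$ is Gorenstein. In general $\Refl(R)$ can be far smaller than $\CM(R)$. For instance, it is of finite type for Arf rings of any multiplicity (\cite{D,IK}), whereas $\CM(R)$ is wild whenever $\rme(R)\ge5$. T. Kobayashi \cite{K} compared $\Refl(R)$ with $\CM(\m:\m)$ when $R$ is almost Gorenstein, and with $\Refl(\m:\m)$ when $\m$ is stable. N. Endo and S. Goto \cite[Theorem 3.2]{EG} extended these comparisons to the endomorphism algebras of reflexive trace ideals. They then decided finiteness for generalized Gorenstein rings with minimal multiplicity (\cite[Theorem 4.2]{EG}). Reflexive modules of rank one are studied in \cite{CDG,DMS,KK}. The problems of finiteness and of classification are raised in \cite[Question 1.2]{EG} and \cite[Question 7.16]{DMS}, and they lead to the following.

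\begin{ques}\label{q}
When is $\Refl(R)$ tame, and when is it wild?
\end{ques}

The reductions of \cite{EG,K} that stay within reflexive modules need a stable ideal, that is, an ideal $I$ with $I=a(I:I)$ for a reduction $(a)$ of $I$. We show that, over an irreducible singularity, one reflexive ideal which misses stability by length two already makes the whole category wild.

\begin{thm}\label{A}
Let $R$ be an irreducible curve singularity. Suppose that $R$ has a nonzero reflexive ideal $I$ with
$\ell_R\bigl(I/a(I:I)\bigr)\ge2$, where $(a)$ is a reduction of $I$. Then $\Refl(R)$ is wild. In particular, $\Refl(R)$ is wild whenever
$$\rme(R)\ge\rmr(R)+3.$$
\end{thm}

For Gorenstein rings the last assertion follows from \cite{DG}. Theorem \ref{A} needs no hypothesis of Gorenstein kind, and its proof does not use \cite{DG}. It is the best possible statement in terms of the multiplicity and the type.

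\begin{thm}\label{B}
For $R=k[[t^9,t^{15},t^{20},t^{22},t^{23},t^{25},t^{26},t^{28}]]$, the category $\Refl(R)$ is tame and not of finite type. Moreover, let $e\gg0$ and $r\in\{e-1,e-2\}$. Then the numerical semigroup rings of multiplicity $e$ and type $r$ include rings for which $\Refl$ is of finite type, rings for which it is tame of infinite type, and rings for which it is wild.
\end{thm}

This contrasts with $\CM(R)$, which for irreducible $R$ is either of finite type or wild.

For cones over points we answer Question \ref{q} completely. The {\it components} of a finite set $X\subseteq\PP^N$ are the parts of the finest partition of $X$ whose linear spans are independent.

\begin{thm}\label{C}
Let $R$ be the completed homogeneous coordinate ring of a finite set $X\subseteq\PP^N$. Then $\Refl(R)$ is tame if and only if every component of $X$ is one of the following:
\begin{enumerate}[$(a)$]
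\item one point,
\item three collinear points,
\item four collinear points,
\item four coplanar points, no three of them collinear,
\item the intersection point of two distinct lines, together with two more points on each line.
\end{enumerate}
It is of finite type if and only if only $(a)$ and $(b)$ occur. In all the remaining cases it is wild.
\end{thm}

We do not obtain a list of all curve singularities with $\Refl(R)$ tame. Theorem \ref{B} and case $(e)$ show two ways in which such a list must differ from that of \cite{DG}.

The paper is arranged as follows. In Section \ref{sec2} we replace $R$ by an arbitrary fractional ideal $L$ and study the $L$-reflexive modules. This class of categories admits two operations, analogous to deletion and contraction of matroids, which do not increase the number of parameters. Section \ref{sec3} describes the $L$-reflexive modules, for suitable two-generated $L$, as sheaves on the projectivization of $L$. In Section \ref{sec4} we prove Theorem \ref{A}, by using the two operations to reach two special shapes of $L$ and constructing large families for each. Sections \ref{sec5} and \ref{sec6} contain the proofs of Theorems \ref{B} and \ref{C}.

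\section{Preliminaries}\label{sec2}

Let $V=\prod_{i=1}^bk[[t_i]]$, let $Q$ be its total ring of fractions, and set $t=(t_1,\dots,t_b)$. A {\it lattice} in a finite $Q$-module $W$ is a $k$-subspace $M$ with $t^nG\subseteq M\subseteq G$, for some $n$ and some finite $V$-module $G$ spanning $W$. Morphisms are $Q$-linear maps carrying one lattice into the other. Lattices are the maximal Cohen-Macaulay modules over the rings $k+t^nV$, so the Krull-Schmidt theorem holds. The {\it size} of $M$ is the length of $W$ over $Q$. We write $\langle\ \rangle$ for $k$-linear spans.

Let $L$ be a lattice in $Q$. We set $E_L=L:L$ and $M^\dagger=\Hom(M,L)$, and we denote by $\cC(L)$ the category of lattices with $M=M^{\dagger\dagger}$. Equivalently,
$$M=\{z\in W\mid g(z)\in L\text{ for all }g\in\Sigma\}$$
for some set $\Sigma$ of $Q$-linear forms. Taking for $\Sigma$ generators of $M^\dagger$ over $E_L$, we see that every object has the form $W\cap L^y$ with $W\subseteq Q^y$. If $R$ is a curve singularity with normalization $V$, then $\cC(R)=\Refl(R)$, and $\cC(\omega_R)=\CM(R)$ for a canonical fractional ideal $\omega_R$.

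\begin{lem}\label{basic}
\begin{enumerate}[$(1)$]
\item If $M,M'\in\cC(L)$ and $\psi:QM\to QM'$ is $Q$-linear, then $M\cap\psi^{-1}(M')\in\cC(L)$. If $L'\subseteq Q$ belongs to $\cC(L)$, then $\cC(L')\subseteq\cC(L)$.
\item Every lattice which is a $V$-module belongs to $\cC(L)$.
\item The indecomposable objects of $\Refl(R)$ are $R$ and those of $\cC(\m)$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) is clear from the description by linear forms, and (2) follows from $V\cong L:V$. By (1) and (2), $\m=R\cap tV\in\cC(R)$. If $M\in\Refl(R)$ has no free summand, then every map $M\to R$ lands in $\m$, so $M\in\cC(\m)$.
\end{proof}

Choose $y\in L$ with $yV=LV$. The {\it defect} of $L$ is
$$d(L)=\dim_kL/yE_L.$$
It is independent of $y$ and depends only on the isomorphism class of $L$. If $R$ is singular, then $E_\m=R:\m$ has length $\rmr(R)$ over $R$, whence
\begin{equation}\label{def}
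d(\m)=\rme(R)-\rmr(R)-1.
\end{equation}

To count parameters, we fix an algebraically closed field $\KK\supseteq k$ of infinite transcendence degree. Lattices extend from one algebraically closed field to a larger one. This extension commutes with $\Hom$ and preserves indecomposability. For a lattice $M$ over $\KK$, let $\pa(M)$ be the least transcendence degree over $k$ of an algebraically closed subfield over which $M$ is defined, up to isomorphism. Then $\pa(M)$ is at least the value of $\pa$ on any summand, and at most the sum of its values on the indecomposable summands. We set
$$\pa\cC(L)=\sup\{\pa(M)\mid M\text{ an indecomposable object of $\cC(L)$ over }\KK\}.$$
By passing to generic points, this is the usual number of parameters of families of pairwise non-isomorphic indecomposable objects. The category is {\it tame} if $\pa\cC(L)\le1$, and {\it wild} if $\pa\cC(L)=\infty$. It is wild if, for each $p$, it has an object of size $O(p)$ with $\pa\ge p^2$. Whenever we count parameters, everything is tacitly extended to $\KK$.

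\begin{thm}[\cite{GK,DG}]\label{DG}
The category $\CM(R)$ is of finite type if and only if $R$ is a finite birational extension of a simple plane curve singularity. Otherwise $\pa\CM(R)=1$ if $R$ is a finite birational extension of a plane singularity of type $T_{pq}$, and $\pa\CM(R)=\infty$ if it is not.
\end{thm}

Simple singularities have multiplicity at most $3$. Those of type $T_{pq}$ are reducible and have multiplicity at most $4$. Type $T_{44}$ consists of four lines, and $T_{45}$ of two smooth branches and an ordinary cusp, with distinct tangents.

\begin{lem}\label{count}
Let $\beta\in B(\KK)$ be a generic point of an irreducible $k$-variety $B$, and let $M$ be a lattice over $\KK$. Suppose that the points $\sigma\beta$, for those $\sigma\in\Aut(\KK/k)$ with $\sigma M\cong M$, lie in a closed subset of $B_\KK$ of dimension at most $\delta$. Then $\pa(M)\ge\dim B-\delta$.
\end{lem}

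\begin{proof}
Let $M$ be defined over $k'$, of transcendence degree $\pa(M)$. Every $\sigma\in\Aut(\KK/k')$ satisfies $\sigma M\cong M$. The points $\sigma\beta$ are dense in the closure of $\beta$ over $k'$, which has dimension at least $\dim B-\pa(M)$.
\end{proof}

The next lemma is the standard comparison of graded and ungraded objects (cf. \cite{GG}). A {\it graded space} is a finite-dimensional space $W$ with finitely many families $(W_i)_{i\in\mathbb Z}$ of subspaces. A map {\it of degree $d$} sends $W_i$ into $W'_{i+d}$ in each family, and isomorphisms are of degree $0$. A {\it weak isomorphism} is a Laurent series $\sum\gamma_dT^d$, with $\gamma_d$ of degree $d$, having an inverse of the same kind. A set of graded spaces is {\it bounded} if there is an interval such that every family is $0$ on one side of it and the whole space on the other.

\begin{lem}\label{graded}
In a bounded set, the graded spaces weakly isomorphic to a given $W$ fall into finitely many isomorphism classes.
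\end{lem}

\begin{proof}
Let $W'$ be one of them, and let $X$ be an indecomposable summand of $W'$. Comparing constant terms, we write $1_X$ as a finite sum of maps factoring through shifts of $W$. As $\End(X)$ is local, $X$ is a shift of a summand of $W$. Boundedness allows only finitely many shifts.
\end{proof}

By Lemma \ref{basic}, $\cC(L\cap tV)\subseteq\cC(L)$. We think of this as contraction. The corresponding deletion enlarges $L$. It gives no inclusion of categories, but it still controls parameters.

\begin{prop}\label{del}
If $\fkb\subseteq Q$ is a lattice and a $V$-module, then $\pa\cC(L+\fkb)\le\pa\cC(L)$.
\end{prop}

\begin{proof}
We may assume $\fkb\supseteq\fkc=L:V$. For a lattice $N$, let $N_\circ$ be its largest $V$-submodule, and set $F(N)=N+\fkb\fkc^{-1}N_\circ$. This functor is additive and commutes with field extensions.

Let $M^+=W\cap(L+\fkb)^y$ be indecomposable, and set $M=L^y\cap(W+\fkb^y)$. Lemma \ref{basic}, applied to $Q^y\to Q^y/W$, shows $M\in\cC(L)$. Since $\fkc^y\subseteq M\subseteq L^y$, we have $M_\circ=\fkc^y$. By the modular law,
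$$F(M)=M+\fkb^y=M^++\fkb^y=M^+\oplus P,$$
where $P$ is a $V$-module complement of $W\cap\fkb^y$ in $\fkb^y$. Hence $M^+$ is a summand of $F(M')$ for an indecomposable summand $M'$ of $M$, and $\pa(M^+)\le\pa(M')$.
\end{proof}

We also need a version for reflexive modules of the classical passage to subspace problems (cf. \cite{DG,LW}). Let $L^+\subseteq Q$ be a lattice, and let $\lambda:L^+\to k$ be a nonzero linear form whose kernel $L$ is a lattice. Set $E^+=E_{L^+}$. For $M\in\cC(L^+)$ we put
$$H(M)=M/\{z\in M\mid\lambda(g(z))=0\text{ for all }g\in\Hom(M,L^+)\}.$$
This is an $E^+$-module of finite length. For a subspace $X\subseteq H(M)$, let $M_X$ be its preimage in $M$.

\begin{prop}\label{hyp}
\begin{enumerate}[$(1)$]
\item Suppose that $X$ generates $H(M)$ and contains no nonzero $E^+$-submodule. Then $M_X\in\cC(L)$ and $E^+M_X=M$. In particular, morphisms between such lattices are the morphisms of the pairs $(M,X)$.
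\item Every object of $\cC(L)$ has the form $M_X$ for some pair $(M,X)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $N=\Hom(M,L^+)$. The form $\lambda$ induces a perfect $E^+$-balanced pairing of $H(M)$ and $H(N)$. Since $X$ contains no nonzero submodule, $X^\perp$ generates $H(N)$. Hence its preimage $N'$ satisfies $E^+N'=N$. If $z\in QM$ and $N'z\subseteq L$, then $Nz\subseteq L^+$. So $z\in M$, and its class lies in $X^{\perp\perp}=X$. Thus $M_X=\{z\mid N'z\subseteq L\}\in\cC(L)$. The equality $E^+M_X=M$ holds because $X$ generates $H(M)$.

(2) Given $M'\in\cC(L)$, set $M=\{z\mid M'^\dagger z\subseteq L^+\}\in\cC(L^+)$. Then $M'\subseteq M$ and $M'^\dagger\subseteq\Hom(M,L^+)$. Hence the kernel of $M\to H(M)$ lies in $M'^{\dagger\dagger}=M'$.
\end{proof}

\section{The projectivization of a two-generated ideal}\label{sec3}

The construction of this section is modeled on the correspondence between modules and globally generated sheaves on contractions with one-dimensional fibers (\cite{VdB,W}).

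\begin{setting}\label{set}
Let $1\in L\subseteq V$. Suppose that $E=E_L$ is local, $L=E+Ef$, and $d=d(L)\in\{1,2\}$. Set $J=E:L$, so that $E/J\cong L/E$. Let $Z\subseteq\PP=\PP^1_E$ be defined by the forms $aT_1-afT_0$ with $a\in J$. We write $\cO=\cO_Z$, $T=T_1/T_0$, and $(-)^*=\sHom(-,\cO)$.
\end{setting}

The closed fiber of $Z$ is a line $l=\PP^1_k$, with generic point $\eta$, and $Z\setminus l=\Spec Q$.

\begin{lem}\label{Z}
The scheme $Z$ is Cohen-Macaulay of dimension one, and $\cO_\eta$ has length $d$. In particular, $Z$ is generically Gorenstein. Moreover
$$H^0(\cO)=E,\qquad H^0(\cO(1))=L,\qquad H^1(\cO)=H^1(\cO(-1))=0,$$
and $\cO(2)$ has no nonzero section supported on $l$.
\end{lem}

\begin{proof}
As $T_1-fT_0$ is a non-zerodivisor on $Q[T_0,T_1]$, we have an exact sequence
$$0\to J\otimes_E\cO_\PP(-1)\to\cO_\PP\to\cO\to0.$$
Its first two terms have depth two at closed points, so $Z$ is Cohen-Macaulay. The sequence also gives the stated cohomology. Let $E'=\cO_{\PP,\eta}$. Then $\cO_\eta=E'/(T-f)JE'$, and $T-f$ is a unit of $V\otimes_EE'$. Hence $\cO_\eta$ has the same length as $E'/JE'$, namely $d$.

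A section of $\cO(2)$ supported on $l$ is represented by $a_0+a_1T+a_2T^2$ with $a_i\in E$ and $a_0+a_1f+a_2f^2=0$. Then $a_2fL\subseteq L$, so $a_2\in J$. Subtracting $a_2T(T-f)$, we may assume $a_2=0$. Now $a_1\in J$, and the section is zero.
\end{proof}

A coherent sheaf $\mathcal F$ on $Z$ is globally generated if and only if $H^1(\mathcal F(-1))=0$. One implication is Castelnuovo-Mumford regularity on $\PP$, and the other follows from $H^1(\cO(-1))=0$. Let $\cZ$ be the category of reflexive sheaves $\cM$ such that $\cM$ and $\cM^*(1)$ are globally generated.

\begin{thm}\label{eq}
\begin{enumerate}[$(1)$]
\item The functor $H^0$ is an equivalence from $\cZ$ to $\cC(L)$.
\item For every reflexive sheaf $\cM_0$ there are locally split exact sequences
$$0\to\cM_0\to\cM_1\to\cO(1)^a\to0,\qquad0\to\cO^{a'}\to\cM\to\cM_1\to0$$
with $\cM\in\cZ$, $a=\dim_kH^1(\cM_0(-1))$, and $a'=\dim_kH^1(\cM_0^*)$.
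\end{enumerate}
\end{thm}

\begin{proof}
(1) Every object of $\cZ$ embeds in some $\cO(1)^y$, so its sections form a lattice. Let $\cM,\cN\in\cZ$ and $\cN\subseteq\cO(1)^y$. The kernel $\cK$ of $H^0(\cM)\otimes\cO_\PP\to\cM$ has $H^1(\cK)=0$, so $\cK(1)$ is globally generated. A map $H^0(\cM)\to H^0(\cN)$ induces a map $\cK(1)\to\cO(2)^y$ which vanishes off $l$. By Lemma \ref{Z} it is zero, so the given map comes from a unique morphism $\cM\to\cN$. Thus $H^0$ is fully faithful. In particular $H^0(\cM)^\dagger=H^0(\cM^*(1))$, whence $H^0(\cM)\in\cC(L)$.

Conversely, let $M\in\cC(L)$. Pairing generators of $M$ with generators of $M^\dagger$ gives a $y\times x$ matrix $\phi$ over $L$ such that $M\cong\phi E^x=\phi Q^x\cap L^y$, and similarly for the transpose. Let $\cM$ be the image of $\phi:\cO^x\to\cO(1)^y$, and $\cN$ the image of the transpose. Then $\cM\subseteq\cN^*(1)\subseteq\cO(1)^y$. The quotient $\cN^*(1)/\cM$ has finite length, since $Z$ is generically Gorenstein. It has no sections, because $H^1(\cM)=0$ and
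$$H^0(\cN^*(1))\subseteq\phi Q^x\cap L^y\subseteq H^0(\cM).$$
Hence $\cM=\cN^*(1)$, and by symmetry $\cN=\cM^*(1)$. So $\cM\in\cZ$ and $H^0(\cM)\cong M$.

(2) Take the extension $\cM_1$ given by a basis of $H^1(\cM_0(-1))$. Then $H^1(\cM_1(-1))=0$ and $H^1(\cM_1^*)\cong H^1(\cM_0^*)$. Next extend $\cM_1^*$ by $\cO^{a'}$ along a basis of $H^1(\cM_1^*)$, and let $\cM$ be the dual. Then $H^1(\cM^*)=0$, and $H^1(\cM(-1))=0$ because $H^1(\cO(-1))=0$.
\end{proof}

Suppose now that $d=1$. Then $J$ is the maximal ideal $\n$ of $E$, and $Z$ is reduced. Its singular points lie in the chart with coordinate ring
\begin{equation}\label{chart}
k[(f,T)]+(\n\times0)\subseteq V\times k[T],
\end{equation}
at the points where $T$ equals the value of $f$ on a branch. Let $R_q$ denote the completed local ring at a singular point $q$.

\begin{cor}\label{one}
If $d=1$, the indecomposable objects of $\cC(L)$ other than $E$ and $L$ correspond bijectively to the non-free indecomposable reflexive modules over the rings $R_q$. Moreover $\pa\cC(L)=\max_q\pa\Refl(R_q)$.
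\end{cor}

\begin{proof}
Let $\cM,\cN\in\cZ$. The image of $\cM^*\otimes\cN$ in $\sHom(\cM,\cN)$ is a quotient of a sum of copies of $\cO(-1)$, so its $H^1$ vanishes. The cokernel is the sum over $q$ of the stable Hom modules of the completed stalks. Hence the functor from $\cZ$ to the product of the stable categories of the $\Refl(R_q)$ is full.

It is also dense. Indeed, given a reflexive $R_q$-module, choose a vector bundle on the normalization of $Z$ which has the same ranks on the branches through $q$, and which has the same rank on the other branches as on $l$. By modifying its direct image at the singular points, we obtain a sheaf with the given completed stalk at $q$ and with free stalks elsewhere. Now apply Theorem \ref{eq} (2).

If $\cM\in\cZ$ is locally free, then $\cM|_l\cong\cO_l^a\oplus\cO_l(1)^{a'}$. This lifts to an isomorphism $\cM\cong\cO^a\oplus\cO(1)^{a'}$, since the ideal of $l$ is supported on an affine scheme. Thus $\cO$ and $\cO(1)$ are the only indecomposable objects killed by the functor. A full and dense functor between Krull-Schmidt categories gives a bijection on the remaining indecomposable objects. This bijection commutes with field extensions, so it preserves $\pa$.
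\end{proof}

\section{Main results}\label{sec4}

In this section $V=k[[t]]$ and $Q=k((t))$. Theorem \ref{A} follows from the next theorem by Lemma \ref{basic} and \eqref{def}.

\begin{thm}\label{main}
If $L\subseteq k((t))$ is a lattice with $d(L)\ge2$, then $\cC(L)$ is wild.
\end{thm}

We first treat two special shapes of $L$.

\begin{prop}\label{ribbon}
Suppose that $1\in L\subseteq V$ and that $L/E_L$ is a cyclic $E_L$-module of length two. Then $\cC(L)$ is wild.
\end{prop}

\begin{proof}
We are in Setting \ref{set} with $d=2$. The closure of $\Spec Q$ in $Z$ meets $l$ in a single point $o$. Choose a coordinate $T$ on $l$ vanishing at $o$. Let $\cI$ be the ideal of $l$, so that $\cI_\eta\cong k(T)$. For a sheaf $\cN$ with $\cI_\eta\cN_\eta=0$, let $\overline\cN$ be its image in $\cN_\eta$, and let $\cN^\circ$ be its largest subsheaf supported on $l$.

Then $\cI^\circ\subseteq\overline\cI$ are line bundles on $l$ which agree off $o$. From $0\to\cI\to\cO\to\cO_l\to0$ we get $H^1(\cI(-1))=0$, so $\deg\overline\cI\ge0$. By Lemma \ref{Z}, $H^0(\cI^\circ(2))=0$, so $\deg\cI^\circ\le-3$. Therefore
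$$\cI^\circ=\overline\cI(-mo)\quad\text{with }m\ge3.$$
The sheaves $\cI$ and $\cI^\circ$ are reflexive, since $\cO/\cI$ and $\cI/\cI^\circ$ have no subsheaf of finite length. Hence every vector bundle on $l$ is reflexive on $Z$. Let $\cI'$ be the twist of $\cI$ with $\overline{\cI'}=\cO_l$.

Fix $W=W_0\oplus W_1\oplus W_2$, with summands of dimensions $24p$, $16p$, $16p$, and set
$$\cN=(\cI'\otimes W_0)\oplus(\cO_l(-o)\otimes W_1)\oplus(\cO_l(-2o)\otimes W_2).$$
Let $\Phi_1\subset\dots\subset\Phi_8=W$ be a flag with $\dim\Phi_i=7ip$. Let $\cM_0\subseteq\cN$ agree with $\cN$ off $\infty$ and have stalk $\sum_iT^{-i}\cO_{l,\infty}\otimes\Phi_i$ at $\infty$. It is reflexive. Let $\cM\in\cZ$ be obtained from it by Theorem \ref{eq} (2), and set $M=H^0(\cM)$. Since $\cN/\cM_0$ has length $O(p)$, both $a$ and $a'$ are $O(p)$, and so is the size of $M$.

For a reflexive sheaf $\mathcal F$, let $\cE_1(\mathcal F)$ and $\cE_2(\mathcal F)$ be the images of $\sHom(\cI',\mathcal F)$ and $\sHom(\cO_l,\mathcal F)$ in the stable Hom module $\underline{\Hom}_{\cO_\eta}(k(T),\mathcal F_\eta)$. These functors are local and additive, and they vanish on locally free sheaves. Hence they take the same values on $\cM$ and on $\cM_0$. Computing on the local summands $\cI'$ and $\cO_l$, we find
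$$\cE_1(\cM)=\overline{\cM_0},\qquad\cE_2(\cM)=\cM_0^\circ.$$
So the isomorphism class of $M$ determines that of this pair of bundles.

Both bundles are trivial off $o$ and $\infty$, and they have the same stalk at $\infty$. With $\Lambda=\cO_{l,o}$, their stalks at $o$ are
$$\Lambda W_0\oplus T\Lambda W_1\oplus T^2\Lambda W_2\quad\text{and}\quad T^m\Lambda W_0\oplus T\Lambda W_1\oplus T^2\Lambda W_2.$$
The coefficients of the powers of $T$ in these three stalks make $W$ a graded space, and isomorphisms of pairs of bundles are weak isomorphisms. Because $m\ge3$, an isomorphism of degree $0$ preserves $W_0$, $W_1$, and $W_1\oplus W_2$. The group of such maps has dimension $(24^2+3\cdot16^2)p^2=1344p^2$, while the flags $\Phi$ form a variety of dimension $28(7p)^2=1372p^2$. For a generic flag, Lemmas \ref{count} and \ref{graded} give $\pa(M)\ge28p^2$.
\end{proof}

\begin{prop}\label{double}
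Let $L^+=k\oplus kf\oplus\n$, where $f\in tV$ and $\n\subseteq tV$ is a lattice with $\n^2+f\n\subseteq\n$. Let $L$ be a lattice which is the kernel of a linear form $\lambda$ on $L^+$ such that
$$\lambda(1)=\lambda(f)=0,\qquad\lambda(\n^2)=\lambda(f^2\n)=0,\qquad\lambda(f\n)\ne0.$$
Then $\cC(L)$ is wild.
\end{prop}

\begin{proof}
Let $n\ge2$ be least with $\pi=f^n\in\n$. Then $1,f,\dots,f^{n-1}$ are linearly independent modulo $\n$.

\smallskip\noindent{\it Case 1: $\lambda(f\pi)=0$.}
Set $A=k+\n$ and fix $m\ge1$. We use $n\times n$ block matrices with blocks of size $m\times m$, and we apply $\lambda$ entrywise. With block matrix units $e_{ij}$, put
$$N=\sum_{i<n}e_{i+1,i},\qquad\Phi=f-N-\pi e_{1n},\qquad\rho=(1,f,\dots,f^{n-1}),\qquad\kappa=(f^{n-1},\dots,f,1)^{\mathsf T}.$$
Then $\rho\Phi=0$ and $\Phi\kappa=0$. We claim that
$$M:=\Phi A^{nm}=\{z\in(L^+)^{nm}\mid\rho z=0\}.$$
Let $z$ lie in the right side. After subtracting a constant combination of the columns of $\Phi$, we have $z\in A^{nm}$. Then $\rho z=0$ forces $z\in\n^{nm}$. Setting $x_n=0$ and $x_{i-1}=fx_i-z_i$, we get $z=\Phi x$. This proves the claim, so $M\in\cC(L^+)$. The same argument for the rows shows that $\Hom(M,L^+)$ is generated over $A$ by the coordinates.

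Choose $v\in\n$ with $\lambda(v)=0$ and $\lambda(fv)=1$. For $z=\Phi x$, the vector $\lambda(vz)$ is the class of $x$ modulo $\n$. If it vanishes, then $z\in\n^{nm}$ and $\lambda(\n z)=0$. Also $\lambda(\Phi vx)=x$ for constant $x$. Hence $z\mapsto(\lambda(vz),\lambda(z))$ identifies $H(M)$ with $k^{nm}\oplus k^{nm}$, and $v$ acts by $(x,y)\mapsto(0,x)$. By Proposition \ref{hyp}, for every constant matrix $\theta$ the lattice
$$\{z\in M\mid\lambda(z)=\theta\lambda(vz)\}$$
belongs to $\cC(L)$. Let $J$ be the nilpotent Jordan block of size $m$. For an $m\times m$ matrix $B$, let $M_B$ be the lattice obtained from $\theta_{1n}=J-\lambda(\pi)/2$ and $\theta_{1,n-1}=B$, with the other blocks zero.

A morphism $M_B\to M_{B'}$ extends to an endomorphism of $M$. So it is given by a matrix $g$ over $A$ with $g\Phi=\Phi h$ for some $h$ over $A$. Let $g_0$ be the constant part of $g$. Reduction modulo $\n$ shows that $g_0$ commutes with $N$, so $g_0=\sum_jN^jb_j$ with $m\times m$ matrices $b_j$. The matrix $C=(g-g_0)\Phi$ has entries in $\n$, and the condition $gM_B\subseteq M_{B'}$ reads
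\begin{equation}\label{theta}
\theta'g_0=g_0\theta+\lambda(C).
\end{equation}
We have $C\kappa=0$ and $\rho C=\pi\rho(g_0e_{1n}-e_{1n}g_0)$. Applying $\lambda$ and $\lambda(f\,\cdot\,)$ to the second row of $C\kappa$, and $\lambda$ to the last two columns of $\rho C$, we obtain
\begin{gather*}
\lambda(C_{2n})+\lambda(fC_{2,n-1})=0,\qquad\lambda(fC_{2n})=0,\\
\lambda(C_{1n})+\lambda(fC_{2n})=0,\qquad\lambda(C_{1,n-1})+\lambda(fC_{2,n-1})=-\lambda(\pi)b_1.
\end{gather*}
Thus $\lambda(C_{1n})=0$ and $\lambda(C_{1,n-1})-\lambda(C_{2n})=-\lambda(\pi)b_1$. The block $(1,n)$ of \eqref{theta}, and the difference of its blocks $(1,n-1)$ and $(2,n)$, now give
$$Jb_0=b_0J,\qquad B'b_0=b_0B-Jb_1-b_1J.$$

In particular $b_0$ is a polynomial in $J$. It is the diagonal block of the action $g_0$ on the quotient $\lambda(vM)$ of $M$. For an idempotent endomorphism we therefore have $b_0=0$ or $1$. If $b_0=0$, then $g$ is topologically nilpotent and the idempotent is zero. Hence $M_B$ is indecomposable.

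The subspace $\mathcal J=\{Jb+bJ\}$ of $m\times m$ matrices has codimension $m$, since $J$ is conjugate to $-J$. If $M_B\cong M_{B'}$, then $B'\in b_0Bb_0^{-1}+\mathcal J$ for some $b_0\in\KK[J]^\times$. Every commutator with $J^2$ lies in $\mathcal J$, so $\KK[J^2]^\times$ acts trivially modulo $\mathcal J$. Hence these $B'$ lie in a closed set of dimension at most $m^2-m+\lfloor m/2\rfloor$. For generic $B$, Lemma \ref{count} gives $\pa(M_B)\ge m/2$. So $\cC(L)$ is wild.

\smallskip\noindent{\it Case 2: $\lambda(f\pi)\ne0$.}
The subspace $\fka=\{a\in\n\mid\lambda(a)=\lambda(fa)=0\}$ is an ideal of the ring $S=k[f]+\n$. We have
$$A:=S/\fka=k[f]/(f^{n+2}),\qquad L=\langle1,f,f^n+\gamma f^{n+1}\rangle+\fka$$
for some $\gamma\in k$. Divide both $L$ and $f$ by $1+cf$, where $(n-1)c=-\gamma$. After this change $\gamma=0$. The ideal $\fka$ is the largest $S$-submodule of $L$, so $\fka=L:S\in\cC(L)$. We compare $L$ with the monomial lattice
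$$L_n=\langle1,T,T^n\rangle+T^{n+2}k[[T]]\subseteq k((T)),$$
identifying $A$ with $k[[T]]/(T^{n+2})$. Both lattices have the same image $U$ in $A$.

Let $M_0=W_0\cap L_n^y\in\cC(L_n)$. Its image in $A^y$ is $X=F\cap U^y$, where the free summand $F$ is the image of $W_0\cap k[[T]]^y$. Let $M$ be the preimage of $X$ in $S^y$. Then $M=\{z\in L^y\mid\chi z\in\fka^{y'}\}$ for a matrix $\chi$ over $S$, so $M\in\cC(L)$. We claim that, for fixed $y$, the isomorphism class of $M$ determines that of $M_0$.

An isomorphism $g:M\to M'$ preserves the largest $S$-submodule $\fka^y$, so $g\in\GL_y(\fka:\fka)$. As $A$ is self-injective, there is an $A$-linear retraction $\tau:(\fka:\fka)/\fka\to A$. The endomorphisms $\tau(g)$ and $\tau(g^{-1})$ of $A^y$ induce mutually inverse maps between $X$ and $X'$. By Fitting's lemma, $\tau(g)$ restricts to an isomorphism from a summand of $A^y$ containing $X$ onto one containing $X'$. Hence $X'=g_1X$ for some $g_1\in\GL_y(A)$, and $g_1$ lifts to $\GL_y(k[[T]])$. The preimage of $X$ in $k[[T]]^y$ is the direct sum of $M_0$ and a free $k[[T]]$-module. The claim follows by the Krull-Schmidt theorem.

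It remains to construct a family in $\cC(L_n)$. Let $\mathcal L=\{0,1,n\}\cup[n+2,\infty)$. Take spaces $K,Y_0,\dots,Y_{n+2}$ with $\dim K=4p$ and
$$\dim Y_j=\begin{cases}2p&(j=0,1,2,n+1),\\3p&(j=3\le n),\\4p&(4\le j\le n),\\p&(j=n+2).\end{cases}$$
Let $\psi=(\psi_j):\bigoplus Y_j\to K$ be a generic linear map and $W=\ker\psi$. Set
$$C_i=\{j\mid j-i\in\mathcal L\},\qquad W_i=\{w\in W\mid w_j=0\text{ for }j\notin C_i\},\qquad M_0(\psi)=\prod_iW_iT^{-i}.$$
This lattice is defined by the conditions that $T^jz_j$ have coordinates in $L_n$ for all $j$. So it lies in $\cC(L_n)$ and has the form above, with $y=\sum\dim Y_j$. Isomorphisms between such lattices are weak isomorphisms of the graded spaces $(W_{-i})_i$. Put
$$N_j=\{g\in W^*\mid g(W_i)=0\text{ whenever }j-i\notin\mathcal L\}.$$
We claim that $\dim N_j\le\dim Y_j$ for $j\le n+1$, and that $\dim N_{n+2}$ is at most $5p$ if $n\ge3$ and at most $3p$ if $n=2$.

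Represent $g\in N_j$ by a tuple $(g_s)\in\bigoplus Y_s^*$. The condition $g(W_i)=0$ means that there is $\xi\in K^*$ with $g_s=\xi\psi_s$ for all $s\in C_i$. Using $i=j-n-1$ and working modulo $Y_j^*$, we may assume
$$g_s=0\quad\text{for }s\in\{j-n-1,\ j-n\}\text{ and for }s\ge j-1.$$
For $n=2$ this proves the claim, as only $g_0$ for $j=4$ survives.

Let $n\ge3$. We now use the conditions for $i=j-2,j-3,\dots,j-n+1$ in turn. For $0\le i\le n-1$, the images of the $Y_s$ with $s\in C_i\setminus\{i\}$ span $K$. Indeed, one uses $Y_{i+1}$ for $i\ge3$, and the pairs $(Y_3,Y_{n+2})$, $(Y_2,Y_{n+1})$, $(Y_1,Y_n)$ for $i=2,1,0$. So if $g_s=0$ for all $s>i$, then $\xi=0$ and $g_i=0$. For $j\le n+1$ this gives $g=0$. For $j=n+2$, the first step $i=n$ gives $g_n=\xi\psi_n$ with $\xi\psi_{n+1}=0$, which leaves at most $2p$ dimensions. If $g_n=0$, the descent continues and only $g_0$ survives, which leaves another $2p$. The claim is proved.

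An isomorphism of degree $0$ from $\ker\psi$ to $\ker\psi'$ has its $j$-th component in $N_j\otimes Y_j$, and it determines $\psi'$ up to $\GL(K)$. So the $\psi'$ in one graded class lie in a closed set of codimension at least
$$\sum_j\dim Y_j\,(4p-\dim N_j)-16p^2.$$
This is at least $2p^2$ for $n\ge3$, and at least $p^2$ for $n=2$. By Lemmas \ref{count} and \ref{graded}, the lattice $M\in\cC(L)$ attached to $M_0(\psi)$ has $\pa(M)\ge p^2$. Its size is $O(p)$, so $\cC(L)$ is wild.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We normalize $L$ so that $1\in L\subseteq V$, and argue by induction on the integer $c\ge2$ with $L:V=t^cV$. Set
$$s=t^{c-1},\qquad L^+=L\oplus ks,\qquad L'=L\cap tV.$$
After normalization, both $L^+$ and $L'$ have smaller $c$. By Proposition \ref{del}, Lemma \ref{basic}, and induction, we may assume
\begin{equation}\label{min}
d(L^+)\le1\quad\text{and}\quad d(L')\le1.
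\end{equation}
Let $\lambda$ be the form on $L^+$ with kernel $L$ and $\lambda(s)=1$. Write $E=E_L$ and $E^+=E_{L^+}$. Since $sV\subseteq L^+$, we have $E+ks\subseteq E^+$. The ideal $\fka=L:L^+$ of $E^+$ is the maximal ideal of $E$. Setting $\ell=\dim_kE^+/\fka$, we get
\begin{equation}\label{step}
d(L)=d(L^+)+\ell-2.
\end{equation}

\smallskip\noindent{\it Case 1: $d(L^+)=0$.}
Then $L^+=E^+$ and $\ell\ge4$. The form $\lambda(zz')$ is nondegenerate on $\overline S=E^+/\fka$, so $\overline S$ is Gorenstein. Let $I=L'\oplus ks$ be the maximal ideal of $E^+$. As $\ell\ge3$, we have $L'\ne t^cV$. So, up to normalization, $I$ arises from $L'$ in the same way as $L^+$ arises from $L$. The image of $E^+$ in $E_I/(L':I)$ is $\overline S$ modulo its socle. Hence \eqref{step}, applied to $L'$, gives $d(L')\ge\ell-3$. By \eqref{min}, $\ell=4$.

Thus $\overline S$ is isomorphic to $k[w]/(w^4)$ or to $k[w,w']/(w^2,w'^2)$. Let $\n$ be the preimage of the ideal $(w^2)$ or $(w')$, respectively, and choose $f\in L'\setminus\n$. The hypotheses of Proposition \ref{double} hold, so $\cC(L)$ is wild.

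\smallskip\noindent{\it Case 2: $d(L^+)=1$.}
Let $\n$ be the maximal ideal of $E^+$, and write $L^+=E^+\oplus kf$ with $f\in L'$. Then $f\n\subseteq\n$. Since $f\notin E^+$, we have $f^2\notin L^+$ and $\ord f<c-1$. For $y\in L'$ of least order,
$$d(L')=\dim_kL'/P,\quad\text{where }P=\{z\in L'\mid zL'\subseteq yL'\}.$$

Suppose that $\n$ has an element of order at most $\ord f$. After correcting by a multiple of $s$, we may take $y\in\n$. If $z\in P$, then $zf\in\n$, and so $z\in\n$. The element $z=yf-\lambda(yf)s$ lies in $\n\cap L'$ but not in $P$, because $zf/y\equiv f^2$ modulo $sV$. Thus $P\subsetneq\n\cap L'\subsetneq L'$, contradicting \eqref{min}. Hence $\n\subseteq ftV$, and we take $y=f$.

Suppose next that $\lambda(\n^2)\ne0$. Choose $a,a'\in\n$ with $\lambda(aa')\ne0$ and $\lambda(faa')=0$. This is possible by multiplying $a'$ by a power of $f$. Extend $\lambda$ linearly to $Q$, and consider the bilinear form $\lambda(zz'/f)$. Its matrix on $(a,fa)\times(a',fa')$ is invertible. It vanishes on $ks\times\n$, so it has rank at least two on $\n\cap L'$. It also vanishes on $P\times L'$. This again contradicts \eqref{min}, so $\lambda(\n^2)=0$.

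Consequently $\fka=\{a\in\n\mid\lambda(a)=\lambda(fa)=0\}$. By \eqref{step}, we get $\ell=3$, $d(L)=2$, and $\lambda(f\n)\ne0$. If $L/E$ is cyclic, Proposition \ref{ribbon} applies. Otherwise $\fka L\subseteq E$, so $f\fka\subseteq\fka$. Then $f$ acts nilpotently on the two-dimensional space $\n/\fka$, whence $\lambda(f^2\n)=0$. Now Proposition \ref{double} applies, and the proof is complete.
\end{proof}

We record two consequences.

\begin{cor}
Let $R$ be an irreducible curve singularity such that $\Refl(R)$ is not wild. Then $\rme(A)\le\rmr(A)+2$ for every finite birational extension $A$ of $R$ which is reflexive as an $R$-module. This applies to $A=I:I$ for every nonzero reflexive ideal $I$.
\end{cor}

\begin{proof}
By Lemma \ref{basic} we have $\Refl(A)\subseteq\Refl(R)$, and $I:I\in\cC(I)\subseteq\Refl(R)$.
\end{proof}

\begin{ex}
A three-generated numerical semigroup ring has type at most two (\cite{H}). Hence $\Refl(k[[t^a,t^b,t^c]])$ is wild whenever the multiplicity is at least $5$. This covers $k[[t^5,t^6,t^8]]$, whose maximal ideal is isomorphic to the lattice $L_3$ in the proof of Proposition \ref{double}.
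\end{ex}

\section{Can $\Refl(R)$ be tame of infinite type for irreducible $R$?}\label{sec5}

Theorem \ref{A} leaves the cases $d(\m)=0$ and $d(\m)=1$. In the first, $\cC(\m)=\Refl(\m:\m)$, which is Kobayashi's reduction \cite{K}. In the second, Corollary \ref{one} replaces $R$ by a singularity with one more branch. Repeating this step, an irreducible curve can inherit the tameness of a reducible one.

\begin{proof}[Proof of Theorem \ref{B}]
We use the following observation. Let $L=k\oplus kf\oplus\n$ with $f\in V$, $\n\subseteq tV$, $\n^2+f\n\subseteq\n$, and $f^2\notin L$. Then $E_L=k+\n$ and $d(L)=1$, so Corollary \ref{one} and \eqref{chart} apply. Below, $t,u,v,w$ are uniformizers of different branches, so that their pairwise products vanish. The corresponding idempotents are $\epsilon_t,\epsilon_u,\epsilon_v,\epsilon_w$, and $V$ denotes the normalization at the current stage.

The maximal ideal of $R$ is $t^9L^{(0)}$, where
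$$L^{(0)}=\langle1,t^6\rangle+\n_0,\qquad\n_0=\langle t^9,t^{11}\rangle+t^{13}V.$$
With $f=t^6$, the curve $Z$ has the single singularity $R_1=k[[t^6+u]]+\n_0$. Dividing its maximal ideal by $t^6+u$, we get
$$L^{(1)}=\langle1,t^3\rangle+\n_1,\qquad\n_1=\langle t^5,t^6+u\rangle+(t^7,u^2)V.$$
With $f=t^3$, the next singularity is $R_2=k[[t^3+v]]+\n_1$. Divide its maximal ideal by $t^3+u+v$, and multiply by the unit $1-t^3$. The result is
$$L^{(2)}=\langle1,t^3+\epsilon_u\rangle+\n_2,\qquad\n_2=\langle t^2,t^3+v\rangle+(t^4,u,v^2)V.$$
With $f=t^3+\epsilon_u$, the curve $Z$ has two singularities. At $T=1$ it has a node, which is of finite type. At $T=0$ it has
$$R_3=k[[t^3+w]]+\langle t^2,t^3+v\rangle+(t^4,v^2)V.$$
Dividing the maximal ideal of $R_3$ by $t^2+v+w$, we obtain
$$L^{(3)}=\langle\epsilon_t,\ t+\epsilon_v,\ t+\epsilon_w\rangle+(t^2,v,w)V.$$
This is the hyperplane of $V$ on which the coefficient of $t$ is the sum of the coefficients of $\epsilon_v$ and $\epsilon_w$. It is therefore a canonical module of $C=k+(t^2,v,w)V$, and $\cC(L^{(3)})=\CM(C)$. The ring $C$ has multiplicity $4$ and is a birational extension of $T_{45}$. By Theorem \ref{DG}, Lemma \ref{basic} (3), and Corollary \ref{one},
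$$\pa\Refl(R)=\pa\cC(L^{(0)})=\dots=\pa\cC(L^{(3)})=1.$$

Now let $1\in L\subseteq k[[t]]$ be a monomial lattice and $e\gg0$. Then $k+t^eL$ is a numerical semigroup ring with maximal ideal isomorphic to $L$. It has multiplicity $e$ and type $e-1-d(L)$. Consider the rings $k[[t^3,t^4]]$, $R$, and $k[[t^3,t^7]]$. Their categories of reflexive modules are, respectively, of finite type, tame of infinite type, and wild. For the last ring this follows from Theorem \ref{DG} and \cite[Example 5.3]{EG}. As lattices, these rings have defect $0$, and their maximal ideals have defect $1$. Taking these six lattices for $L$ proves the second assertion.
\end{proof}

\section{Cones over finite sets of points}\label{sec6}

Let $X=\{q_1,\dots,q_e\}\subseteq\PP^N$, and fix vectors representing the points. Let $U\subseteq k^e$ be the space of values of linear forms, and $U^i$ the span of its $i$-fold products. Then $R=\prod_iU^it^i\subseteq V=k^e[[t]]$. The lattice $\m/t$ is the product of the corresponding lattices of the components of $X$. So in proving Theorem \ref{C} we may assume that $X$ has one component.

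For $X'\subseteq X$, let $U_{X'}$ be the projection of $U$ to $k^{X'}$, and set $L_{X'}=U_{X'}+tk^{X'}[[t]]$. By Proposition \ref{del},
\begin{equation}\label{minor}
\pa\cC(L_{X'})\le\pa\cC(L_X)\le\pa\Refl(R).
\end{equation}
A {\it circuit} is a minimal linearly dependent subset. If $C$ is a circuit, then $L_C$ is a canonical module of the union of $|C|$ coordinate axes. By Theorem \ref{DG}, $\pa\cC(L_C)=1$ when $|C|=4$, and $\cC(L_C)$ is wild when $|C|\ge5$.

Suppose that a circuit $C$ does not span $X$. As $X$ has one component, there is a minimal set $D\subseteq X$, disjoint from the span of $C$, whose span meets that of $C$. The two spans meet in a single point $\mu$, and $D\cup\{\mu\}$ is a circuit with $|D|\ge2$. Hence $L_{C\cup D}$ is the kernel of a form
\begin{equation}\label{ear}
\lambda:L^+=L_C\times k^D[[t]]\to k,\qquad\lambda(z,w)=\mu(z(0))-\sum_{x\in D}c_xw_x(0),
\end{equation}
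with all $c_x\ne0$. Here $\mu$ is viewed as a nonzero linear form on $U_C$.

\begin{lem}\label{space}
If $X$ has a circuit $C$ of four points which does not span $X$, then $\Refl(R)$ is wild.
\end{lem}

\begin{proof}
We use \eqref{ear}, and scale the vectors so that $U_C=\{z\mid\sum z_i=0\}$. Choose $a_1,a_2,a_3\in k^4$, each with four distinct entries, having three different cross-ratios. Set $P_j=\langle1,a_j\rangle$ and $M_j=P_j+tk^4[[t]]\in\cC(L_C)$. If $a\in k^4$ and $aP_i\subseteq P_j$, then $a$ is a scalar for $i=j$, and $a=0$ for $i\ne j$.

The dual of $M_j$ is $P_j^\perp+tk^4[[t]]$. The products $P_jP_j^\perp$ span $U_C$, because their orthogonal complement is $\{a\mid aP_j\subseteq P_j\}=k$. So $H(M_j)$ is a nonzero quotient of $P_j$, and $h=\sum_j\dim H(M_j)\ge3$. For two points $x,x'\in D$, with branches $V_x$ and $V_{x'}$, set
$$M=(M_1\oplus M_2\oplus M_3)^{2p}\oplus V_x^{hp}\oplus V_{x'}^{hp}.$$
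The $E^+$-module $H(M)$ is semisimple, with isotypic parts of dimensions $2hp$, $hp$, $hp$. A generic subspace of dimension $2hp$ satisfies the hypothesis of Proposition \ref{hyp} (1). The group $\Aut(M)$ acts on $H(M)$ through a group of dimension at most $12p^2+2h^2p^2$. By Lemma \ref{count}, the resulting lattice has
$$\pa\ge4h^2p^2-12p^2-2h^2p^2\ge6p^2.$$
Now apply \eqref{minor}.
\end{proof}

\begin{lem}\label{plane}
If $X$ spans a plane and has two distinct circuits $C,C'$ of four points, then $\Refl(R)$ is wild.
\end{lem}

\begin{proof}
Let $F=(F_i)$ be subspaces of $k^y$ of codimensions $c_i$, with $\sum c_i=2y$. Put
$$P_F=U^y\cap\prod F_i,\qquad M(F)=L_X^y\cap\prod F_i((t))\in\cC(L_X).$$
Call $F$ {\it good} if $\dim P_F=y$, every projection $P_F\to F_i$ is onto, and the restriction map
$$(k^y)^*\to\{g\in\textstyle\prod F_i^*\mid g(P_F)\subseteq U\}$$
is bijective. This condition is open and is preserved by direct sums. If $F$ and $F'$ are good, an isomorphism $M(F)\to M(F')$ induces modulo $t$ maps $F_i\to F_i'$ carrying $P_F$ onto $P_{F'}$. By goodness these are the restrictions of a single endomorphism of $k^y$. So such $F'$ lie in a closed set of dimension at most $y^2$.

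Choose a smooth conic which meets $X$ exactly in $C$, and write its equation as $\det\phi$, with $\phi$ a $2\times2$ matrix of linear forms. The cokernel of $\phi:\cO_{\PP^2}^2\to\cO_{\PP^2}(1)^2$ is a line bundle of degree $3$ on the conic. So it has no nonzero section vanishing on $C$. Hence, for $F_i=\operatorname{Im}\phi(q_i)$, the space $P_F$ is spanned by the columns of $\phi$. The same statement for the rows gives the bijectivity above. Thus $F$ is good.

Take the direct sum of $p$ copies of this system and $p$ copies of the one for $C'$. Then $y=4p$, and $\sum c_i^2\le14p^2$ because $|C\cap C'|\le3$. A generic $F$ with these codimensions is good, and Lemma \ref{count} gives
$$\pa(M(F))\ge\sum c_i(y-c_i)-y^2\ge2p^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
If $X$ is collinear, then $R$ is a union of $e$ lines in a plane, with $e=1$ or $e\ge3$. It is Gorenstein, and Theorem \ref{DG} gives finite type for $e\le3$, tame infinite type for $e=4$, and wildness for $e\ge5$.

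Suppose that $X$ is not collinear. Then it has a circuit of at least four points. Indeed, if $C$ is a circuit of three points and $D$ is as in \eqref{ear}, then $D$ together with two points of $C\setminus\{\mu\}$ is a circuit. By \eqref{minor}, $\pa\Refl(R)\ge1$.

Assume that $\Refl(R)$ is not wild. By \eqref{minor} and Lemmas \ref{space} and \ref{plane}, the set $X$ spans a plane and has a unique circuit $C$ of four points. A further point which is not a diagonal point of the quadrangle $C$ lies on at most one of its six sides. It then forms a circuit with three points of $C$. Two diagonal points also form a circuit with two suitable points of $C$. Hence $X$ is of type $(d)$ or $(e)$.

It remains to prove tameness in these two cases. In both, the points impose independent conditions on conics, so $\m/t=L_X$. Type $(d)$ is a circuit of four points and is therefore tame. For type $(e)$ we use \eqref{ear}, with $C$ the three points on one line, $\mu\in C$ the intersection point, and $D$ the other two points.

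The category $\cC(L_C)$ is $\CM$ of three coordinate axes. Its indecomposable objects are the ring $E$ of the three axes, its canonical module $L_C$, the three unions of two axes, and the three axes. The space $H(M)$ is one-dimensional for $E$, for $L_C$, and for the two unions containing the branch $\mu$. It is zero for the other four objects. Whenever $H(M)\ne0$, there are maps $E\to M$ and $M\to L_C$ which are nonzero on $H$.

So, apart from summands with $H=0$, the pairs in Proposition \ref{hyp} (2) are classified by the representations of a poset with six elements. It consists of two isolated elements, coming from $D$, and a four-element poset having a least and a greatest element. By Nazarova's theorem \cite{N}, a finite poset is tame unless it contains one of
$$(1,1,1,1,1),\quad(1,1,1,2),\quad(2,2,3),\quad(1,3,4),\quad(N,5),\quad(1,2,6).$$
Our poset contains neither of the first two, and the others have at least seven elements. Every indecomposable object of $\cC(L_X)$ comes from an indecomposable pair. Hence $\pa\cC(L_X)\le1$, which completes the proof.
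\end{proof}

\end{document}
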